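\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sgn}{sgn}
\title{Counting self-avoiding walks and self-avoiding polygons with a single recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zbarsky's theorem that self-avoiding walks and polygons of length $n$ can be counted in time $\exp(C\sqrt{n\log n})$ in two dimensions and $\exp(Cn^{(d-1)/d}\log n)$ in $d>2$ dimensions. The algorithm is one recurrence over boxes, the same in every dimension. On planar lattices it runs in time $\exp(C\sqrt n)$, and a variant removes the logarithm on every lattice.
\end{abstract}

\section{Introduction}

A self-avoiding walk (SAW) of length $n$ is a path with $n$ edges and distinct vertices, starting at a given vertex of a lattice. A self-avoiding polygon (SAP) of length $n$ is a cycle with $n$ edges, considered up to translation. Here a $d$-dimensional lattice is a simple graph drawn in $\R^d$ with straight edges that is invariant under $d$ independent translations and has finitely many vertices and edges modulo the group they generate. The lattice is fixed, and constants may depend on it. For background see \cite{MS}.

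On the usual lattices there are exponentially many SAWs and SAPs, and for a long time every method of counting them took exponential time. This includes the transfer matrix method, introduced for this problem by Enting \cite{Enting} and refined in \cite{CEG,CJ,Jensen}, and the length-doubling method of Schram, Barkema and Bisseling \cite{SBB}.

Zbarsky \cite{Zbarsky} reduced the time to $\exp(C\sqrt{n\log n})$ for $d=2$ and $\exp(Cn^{(d-1)/d}\log n)$ for $d>2$. He observed that, for some residue modulo $k$, all columns with that residue are crossed at most $n/k$ times. His algorithm runs a specially ordered transfer matrix sweep for each of the $2^k-1$ nonempty sets of residues and combines the results by inclusion-exclusion, with $k$ chosen to balance the costs. For $d>2$ it chooses sets of hyperplanes in every direction and sweeps block by block. Nederlof \cite{Nederlof} counted paths in arbitrary planar graphs in subexponential time using an efficient form of inclusion-exclusion. The algorithm closest in design to ours is that of Nederlof and Szil\'agyi \cite{NS} for unit disk graphs, which takes time $\exp(C\sqrt n\log n)$ on the square lattice. It tabulates vertical strips with sparsely crossed sides, using inclusion-exclusion for wide strips and a separate sweep for narrow ones.

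We keep the idea of cutting where the walk crosses rarely, but we need no residues, no sum over sets of cuts, no sweep and no parameter to optimize. We split a box at its \emph{first} rarely crossed cut. This gives one identity for each coordinate direction. The identity for the longest direction counts all configurations in the box, and the others then give, by subtraction, the auxiliary counts that larger boxes need.

Several ingredients are borrowed. Recording how boundary edges are paired, and using that planar pairings do not cross, goes back to \cite{Enting}. Tables of pairings on boxes are familiar from Arora's work on the traveling salesman problem \cite{Arora}. Conway, Enting and Guttmann \cite{CEG} recovered counts of irreducible pieces from unrestricted counts, as we do. An estimate of the form \eqref{eq:count} below is used by Kisfaludi-Bak, Nederlof and W\c{e}grzycki \cite{KNW}.

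Section~\ref{sec:2d} gives the algorithm and the bound $\exp(C\sqrt n)$ for planar lattices. Section~\ref{sec:highd} shows that the same algorithm takes time $\exp(Cn^{(d-1)/d}\log n)$ for $d>2$. These two sections replace the argument of \cite{Zbarsky}, which also relies on planarity when $d=2$. Section~\ref{sec:opt} goes further and obtains $\exp(Cn^{(d-1)/d})$ on every lattice with $d\ge2$, including two-dimensional lattices whose edges cross. No result from the cited papers is assumed.

\section{Simpler algorithm for two dimensions}\label{sec:2d}

It is enough to count the SAWs of length $n$ from a vertex $o$ to a given vertex $z\ne o$. Summing over the polynomially many possible $z$ counts all SAWs from $o$. For $n\ge3$, if we add up the numbers of SAWs of length $n-1$ from $o$ to its neighbors, taking one $o$ from each translation class of vertices, then we count each SAP of length $n$ exactly $2n$ times.

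After an affine map, the lattice is invariant under $\Z^2$ and its edges have length at most $1$. After a generic translation, no vertex has an integer coordinate, no point of an edge has two integer coordinates, and $o\in(0,1)^2$. For the square lattice, simply take $\Z^2+(\frac12,\frac12)$. Our walks then lie in the interior of $B_0=[-n,n+1]^2$, and we may assume that $z\in B_0$. In this section the edges do not cross, a fact we use only when estimating the runtime.

A \emph{box} is an axis-parallel rectangle in $B_0$ with integer corners. An \emph{$i$-cut} of a box $B$ is its intersection with a line $x_i=c$, $c\in\Z$, that passes through its interior. It splits $B$ into a box $B_c^-$, where $x_i\le c$, and a box $B_c^+$, where $x_i\ge c$. Sides and cuts of boxes are called \emph{walls}.

Take the part of the lattice inside $B$, truncating edges at the boundary, and call the resulting loose ends \emph{terminals}. A \emph{fragment} in $B$ is a set of at most $n$ of these edges, containing no cycle, in which each lattice vertex of $B$ has degree $1$ if it is $o$ or $z$, and degree $0$ or $2$ otherwise. A fragment consists of disjoint paths whose ends are terminals, $o$ or $z$. Its \emph{state} is its number of edges together with the set of pairs of ends of these paths. The walks we want are exactly the fragments in $B_0$ with $n$ edges and the single pair $\{o,z\}$.

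A cut splits a fragment in $B$ into a fragment in $B_c^-$ and a fragment in $B_c^+$. Conversely, two such fragments join into a fragment in $B$ exactly when they use the same terminals on the cut and the result has no cycle and at most $n$ edges. The two states suffice to test this and to find the new state in polynomial time. We follow the pairs through the shared terminals, add the edge counts, and subtract the number of shared terminals.

Given a fragment, call a wall of length $\ell$ \emph{light} if at most $2n/\ell$ edges of the fragment meet it. Call the fragment \emph{good} if all sides of its box are light. Goodness can be read off from the state, and the walks we want are good because they do not meet the boundary of $B_0$. We need two observations.
\begin{enumerate}
\item[(a)] \emph{A light cut splits a good fragment into two good fragments.} Indeed, a wall contained in a light wall is no longer and meets no more edges, so it is light too.
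\item[(b)] \emph{If $B$ is longest in direction $i$, with extent $L\ge2$ in that direction, then every fragment in $B$ has a light $i$-cut.} Indeed, each edge meets at most one of the $L-1$ such cuts. So one of them meets at most $n/(L-1)\le 2n/L$ edges of the fragment, and its length is at most $L$.
\end{enumerate}

Let $T(B)$ be the table giving, for each state, the number of good fragments in $B$ with that state. Let $H_i(B)$ be the same table for the good fragments that have no light $i$-cut. Given tables $X$ and $Y$ for the two parts of a box, define a table $X*Y$ as follows: whenever states $\sigma$ and $\tau$ join into the state $\rho$ of a good fragment, add $X[\sigma]Y[\tau]$ to the entry at $\rho$. Then for every box $B$ and every direction $i$,
\begin{equation}\label{eq:main}
\boxed{\;T(B)=H_i(B)+\sum_{c}H_i(B_c^-)*T(B_c^+)\;}
\end{equation}
where the sum is over the $i$-cuts of $B$.

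To see this, sort the good fragments in $B$ by their first light $i$-cut. Those with none are counted by $H_i(B)$. The $i$-cuts before $c$ are precisely the $i$-cuts of $B_c^-$. So by (a), a good fragment whose first light $i$-cut is $c$ splits into a pair counted by the term for $c$. Conversely, such a pair joins into a good fragment with no light $i$-cut before $c$, and $c$ itself is light because it is a side of $B_c^-$. This proves \eqref{eq:main}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\fill[gray!15] (0,0) rectangle (3,5);
\draw[thick] (0,0) rectangle (9,5);
\draw[dashed] (1,0)--(1,5);
\draw[dashed] (2,0)--(2,5);
\draw[very thick] (3,0)--(3,5);
\node at (1.5,-0.7) {$B_c^-$};
\node at (6,-0.7) {$B_c^+$};
\node at (3,5.5) {$c$};
\end{tikzpicture}
\caption{One term of \eqref{eq:main} for $i=1$. Solid walls are light and dashed ones are not. The shaded box is taller than it is wide, so its table $T$ is found from horizontal cuts. Its table $H_1$ then follows by subtraction.}
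\end{figure}

The algorithm treats the boxes in order of increasing area. A unit box has no cuts and $O(1)$ fragments, which we list to get $T(B)$ and $H_i(B)=T(B)$. For any other box, the sums in \eqref{eq:main} involve only smaller boxes and so are known. Choose a direction $i$ in which $B$ is longest. Then $H_i(B)=0$ by (b), so \eqref{eq:main} gives $T(B)$. Now \eqref{eq:main} for $j\ne i$ gives $H_j(B)$. At the end we read the answer from $T(B_0)$.

For the runtime, we bound the number of states of good fragments in a box. By periodicity there is a constant $a$ such that at most $a\ell$ lattice edges meet a wall of length $\ell$. Put $q=\sqrt{2an}$. If the wall is light and the fragment uses $s\ge1$ of these edges, then $s\le a\ell\le q^2/s$, and in particular $s\le q$. Since $s^s\ge s!$, the number of possible sets of edges on a light wall is at most
\begin{equation}\label{eq:count}
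1+\sum_{s\ge1}\frac{(q^2/s)^s}{s!}\le\sum_{s\ge0}\Big(\frac{q^s}{s!}\Big)^2\le e^{2q}.
\end{equation}
Thus a good fragment uses at most $4q$ terminals, which can be chosen in at most $e^{8q}$ ways. There are at most $(4q+1)^2$ choices for the partners of $o$ and $z$, where present. The remaining paths are disjoint arcs in a rectangle with their ends on its boundary. Their pairing is therefore determined by writing an opening or closing parenthesis at each end as we go around the boundary. Hence the number of states is at most
\[
S=(n+1)\,e^{8q}\,(4q+1)^2\,2^{4q}=\exp(O(\sqrt n)).
\]
We store only the nonzero entries of each table. They count sets of edges in $B_0$, so they have polynomially many digits, and a product $X*Y$ takes time $n^{O(1)}S^2$. There are polynomially many boxes and cuts, so the total runtime is at most
\[
\exp(C\sqrt n).
\]

\section{Simpler algorithm for more than two dimensions}\label{sec:highd}

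Place the lattice in $\R^d$ in the same way, with $B_0=[-n,n+1]^d$. Boxes now have $2d$ sides, cuts lie in hyperplanes $x_i=c$, and the \emph{length} of a wall means its greatest extent in a coordinate direction. (Terminals on different edges are always regarded as different.) With these conventions, (a), (b), the recurrence \eqref{eq:main} and the algorithm hold with the same proofs, the boxes being ordered by volume.

Only the count of states changes. At most $a\ell^{d-1}$ lattice edges meet a wall of length $\ell$, for a constant $a$. Define $q$ by $q^d=a(2n)^{d-1}$. If a fragment has $s\ge1$ edges on a light wall, then $s\le a\ell^{d-1}\le q^d/s^{d-1}$. So again $s\le q$, and \eqref{eq:count} becomes
\begin{equation}\label{eq:countd}
1+\sum_{s\ge1}\frac{(q^d/s^{d-1})^s}{s!}\le\sum_{s\ge0}\Big(\frac{q^s}{s!}\Big)^d\le e^{dq}.
\end{equation}
The paths of a good fragment have at most $m=2dq+2$ ends, which can be paired in at most $m^m$ ways. So there are at most $(n+1)e^{2d^2q}m^m$ states, and the runtime is at most
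\[
\exp(Cn^{(d-1)/d}\log n).
\]

\section{Further optimization}\label{sec:opt}

The remaining logarithm comes from storing pairings. We can avoid storing them, on any lattice with $d\ge2$, by allowing cycles and making them cancel. This is a combinatorial form of the boson-fermion cancellation of McKane \cite{McKane} and Parisi and Sourlas \cite{PS}. Bodlaender, Cygan, Kratsch and Nederlof \cite{BCKN} used signs of permutations in dynamic programming for the same purpose.

Redefine a fragment in $B$ to be a set of at most $n$ (possibly truncated) edges, each given a direction and a color, red or blue, subject to the following rules at the lattice vertices of $B$. At $o$ there is just one edge, blue and outgoing. At $z$ there is just one edge, blue and incoming. Every other vertex has either no edges, or one incoming and one outgoing edge of the same color. The state now records only the number of edges and the terminals used, with their directions and colors. Two fragments join when they agree on the cut and the result has at most $n$ edges.

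Number the vertices within distance $1$ of $B_0$, and identify them with their numbers. Given a fragment $P$ and a vertex $v\in B$, let $\pi(v)$ be the other endpoint of the red lattice edge leaving $v$, or $v$ itself if there is no such edge. Note that $\pi(v)$ may lie outside $B$. Give $P$ the weight
\[
w(P)=(-1)^{\#\{v\in B\,:\,\pi(v)\ne v\}}\prod_{\substack{u,v\in B\\ u<v}}\sgn\big(\pi(v)-\pi(u)\big),
\]
where $\sgn 0=0$.

A fragment in $B_0$ with no terminals consists of a blue SAW from $o$ to $z$ and some directed cycles, all disjoint and each of one color. In this case $\pi$ is a permutation and the product is its sign. A red cycle of length $k$ contributes $(-1)^k(-1)^{k-1}=-1$ to $w(P)$, and nothing else contributes. If there are any cycles, summing over their colors therefore gives $0$. So the total weight of the fragments in $B_0$ with $n$ edges and no terminals is the number of SAWs of length $n$ from $o$ to $z$.

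If a cut splits $P$ into $P^-$ and $P^+$, then $w(P)=\varepsilon\,w(P^-)\,w(P^+)$, where
\[
\varepsilon=\prod_{u\in B_c^-,\ v\in B_c^+}\sgn(v-u)\prod_{u\in B_c^-,\ v\in B_c^+}\sgn\big(\pi(v)-\pi(u)\big).
\]
The first product depends only on the boxes, and the second only on the multisets $\pi(B_c^-)$ and $\pi(B_c^+)$. For any box $A$, the multiset $\pi(A)$ is obtained from the vertices of $A$ by deleting the heads of red edges whose tails are outside $A$, and adding the outside heads of red edges whose tails are in $A$. All these edges have terminals. Hence $\varepsilon$ can be computed in polynomial time from the states $\sigma,\tau$ of $P^-,P^+$.

Now let the tables hold total weights, and use $\varepsilon X[\sigma]Y[\tau]$ in the definition of $X*Y$. Observations (a) and (b) and the bijection behind \eqref{eq:main} are unaffected, so the same algorithm applies. By \eqref{eq:countd}, which holds for all $d\ge2$, there are at most $(n+1)e^{2d^2q}4^{2dq}$ states. The runtime on any $d$-dimensional lattice is thus at most
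\[
\exp(Cn^{(d-1)/d}).
\]

These bounds are asymptotic. The constants obtained here are large, and we make no claim that either algorithm competes with \cite{CJ,Jensen} at lengths that can be reached in practice.

\begin{thebibliography}{99}
\bibitem{Arora} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45 (1998), 753--782.
\bibitem{BCKN} H.~L. Bodlaender, M.~Cygan, S.~Kratsch and J.~Nederlof. Solving weighted and counting variants of connectivity problems parameterized by treewidth deterministically in single exponential time. arXiv:1211.1505.
\bibitem{CJ} N.~Clisby and I.~Jensen. A new transfer-matrix algorithm for exact enumerations: self-avoiding polygons on the square lattice. \emph{J. Phys. A} 45 (2012), 115202.
\bibitem{CEG} A.~R. Conway, I.~G. Enting and A.~J. Guttmann. Algebraic techniques for enumerating self-avoiding walks on the square lattice. \emph{J. Phys. A} 26 (1993), 1519.
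\bibitem{Enting} I.~G. Enting. Generating functions for enumerating self-avoiding rings on the square lattice. \emph{J. Phys. A} 13 (1980), 3713.
\bibitem{Jensen} I.~Jensen. A new transfer-matrix algorithm for exact enumerations: self-avoiding walks on the square lattice. arXiv:1309.6709.
\bibitem{KNW} S.~Kisfaludi-Bak, J.~Nederlof and K.~W\c{e}grzycki. A Gap-ETH-tight approximation scheme for Euclidean TSP. arXiv:2011.03778.
\bibitem{MS} N.~Madras and G.~Slade. \emph{The Self-Avoiding Walk}. Birkh\"auser, 1993.
\bibitem{McKane} A.~J. McKane. Reformulation of $n\to0$ models using anticommuting scalar fields. \emph{Phys. Lett. A} 76 (1980), 22.
\bibitem{Nederlof} J.~Nederlof. Detecting and counting small patterns in planar graphs in subexponential parameterized time. \emph{STOC 2020}. arXiv:1904.11285.
\bibitem{NS} J.~Nederlof and K.~Szil\'agyi. Algorithms and Turing kernels for detecting and counting small patterns in unit disk graphs. arXiv:2312.06377.
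\bibitem{PS} G.~Parisi and N.~Sourlas. Self avoiding walk and supersymmetry. \emph{J. Physique Lett.} 41 (1980), L403.
\bibitem{SBB} R.~D. Schram, G.~T. Barkema and R.~H. Bisseling. Exact enumeration of self-avoiding walks. \emph{J. Stat. Mech.} (2011), P06019.
\bibitem{Zbarsky} S.~Zbarsky. Asymptotically faster algorithm for counting self-avoiding walks and self-avoiding polygons. arXiv:1903.04054 (2019).
\end{thebibliography}
\end{document}
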